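\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kt}{\widetilde{k}}
\newcommand{\kcyc}{k_{\rm cyc}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hh}{\widehat{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
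\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{center}
{\Large Trivial unramified Iwasawa modules of the maximal multiple\\[2pt]
$\Zp$-extensions of arbitrary CM-fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\kt$ be the compositum of all $\Zp$-extensions of a CM-field $k$, and let $X(\kt)$ be its unramified Iwasawa module.
Okano gave a classification of the fields with $X(\kt)=0$, assuming that $p$ is odd, that $p$ splits completely in $k$, and that Leopoldt's conjecture holds.
We treat all CM-fields, with no hypothesis on the splitting of $p$ and without assuming Leopoldt's conjecture.
For every prime $p$, we show that $X(\kt)=0$ is possible for only five decomposition types, so that $k$ has $1$, $2$, $3$, $4$ or $6$ primes above $p$.
For odd $p$, we give a necessary and sufficient condition in each type.
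All five types occur, and the degree of $k$ is unbounded.
We also answer a question of Okano on $p$-split Iwasawa modules.
\end{abstract}

\section{Introduction}

Let $p$ be a prime number and $k$ a number field.
Write $\kt$ for the compositum of all $\Zp$-extensions of $k$, and $X(\kt)$ for the Galois group of the maximal unramified abelian pro-$p$ extension of $\kt$.
Greenberg's generalized conjecture \cite{Gr} predicts that $X(\kt)$ is pseudo-null over the Iwasawa algebra of $\Gal(\kt/k)$.
The extreme case is $X(\kt)=0$, and Okano \cite{Ok} proposed to determine the CM-fields for which this happens.

Almost all known results concern an odd prime $p$ that splits completely in $k$.
In that setting, Fujii \cite[Lemma 3.9]{Fu} and Jaulent \cite[Th\'eor\`eme 10]{Ja} showed that $X(\kt)=0$ forces $[k:\Q]\le 6$ for a CM-field satisfying Leopoldt's conjecture.
Yanagisawa \cite[Appendix A]{Ya} observed that this bound does not need the conjecture.
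Jaulent also proved that the maximal real subfield must be $p$-rational and that the logarithmic class group of $k$ must vanish.
The main theorem of \cite{Ok} gives necessary and sufficient conditions in degrees $2$, $4$ and $6$, under Leopoldt's conjecture.
Recently, Mizusawa and Okano \cite{MO} found a criterion in terms of arithmetic linking numbers.
It applies also to fields that are not CM, but it again requires $p$ to split completely.
When $p$ does not split, imaginary quadratic fields are studied in \cite{MMOO}.

In this paper we solve Okano's problem for every CM-field and every odd prime.
The bound on the degree does not survive in this generality.
It is replaced by a short list of decomposition types, which is valid also for $p=2$.
The new difficulty is that $\kt$ may be ramified over the cyclotomic $\Zp$-extension.
There can then be units of infinite order that are local norms from $\kt$ everywhere, and they affect $X(\kt)$.
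One of our five types exists only because of such units.

\subsection{Main theorems}

Let $k$ be a CM-field of degree $2g$, with maximal real subfield $k^+$.
The \emph{degree} of a prime $w\mid p$ of $k^+$ is $n_w=[k^+_w:\Qp]$.
We call $w$ \emph{split} if it splits in $k/k^+$, and \emph{non-split} if it is inert or ramified there.
Consider the following types.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(I)] $k^+$ has one prime above $p$, and it is non-split.
\item[(II)] $k^+$ has one prime above $p$, and it is split.
\item[(III)] $k^+$ has two primes above $p$: a split prime $w_1$, and a prime $w_2$ of degree $1$.
\item[(IV)] $k^+$ has two primes above $p$: a non-split prime $w_1$ of degree at least $2$, and a split prime $w_2$ of degree $1$.
\item[(V)] $[k:\Q]=6$, and $p$ splits completely in $k$.
\end{itemize}

\begin{thm}\label{types}
Let $p$ be any prime number and $k$ any CM-field.
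Suppose that $X(\kt)_{\Gal(\kt/k)}$ is finite, as it is when $X(\kt)=0$.
Then $k$ is of one of the types {\rm (I)--(V)}.
In particular, $k$ has $1$, $2$, $3$, $4$ or $6$ primes above $p$.
If the type is not {\rm (I)}, then Leopoldt's conjecture holds for $k$ and $p$.
\end{thm}

Now let $p$ be odd.
For a number field $F$, let $F_{\rm cyc}$ be its cyclotomic $\Zp$-extension, $A(F)$ its $p$-class group, and $L(F)$ its Hilbert $p$-class field.
Let $M_p(F)$ be its maximal abelian pro-$p$ extension unramified outside $p$.
For $v\mid p$, let $U_v$ be the group of principal units of $F_v$, and $\mu_v$ its torsion subgroup.
These groups act on $M_p(F)$ through the reciprocity map.
The \emph{Bertrandias--Payan field} $B(F)$ (cf.\ \cite{BP}) is the subfield of $M_p(F)$ fixed by all the $\mu_v$.
For a prime $w\mid p$ of $k^+$, let $B^w(k)$ be the largest subextension of $B(k)/k$ in which the primes above $w$ split completely.
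For a $\Zp$-extension $k_\infty/k$, let $X'(k_\infty)$ be the quotient of its unramified Iwasawa module by the decomposition groups above $p$.
We use two conditions:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] $B(k^+)=k^+_{\rm cyc}$.
\item[(b)] No prime above $p$ splits in $\kcyc/k$, and $X'(\kcyc)=0$.
\end{itemize}

Type (IV) needs one more field.
Let $u$ be the prime of $k$ above $w_1$.
There is a unique anticyclotomic $\Zp$-extension of $k$ unramified at $u$, and $u$ splits completely in it (see \S\ref{caseIV}).
Let $k'$ be its first layer.
For a prime $v'\mid p$ of $k'$, define $C_{v'}\subset U_{v'}$ by
\[
C_{v'}=
\begin{cases}
\mu_u\cdot\{x\in U_{w_1} : N_{k^+_{w_1}/\Qp}\,x=1\} & \text{if $v'\mid w_1$, so that $k'_{v'}=k_u$},\\
\{x\in U_{v'} : N_{k'_{v'}/\Qp}\,x=1\} & \text{if $v'\mid w_2$}.
\end{cases}
\]
Let $R(k')$ be the largest subextension of $M_p(k')/k'$ of exponent $p$ that is fixed by all the $C_{v'}$.

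\begin{thm}\label{main}
Let $p$ be an odd prime number and $k$ any CM-field, of degree $2g$.
Then $X(\kt)=0$ if and only if one of the following holds.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm (I)}] $k$ is of type {\rm (I)}, $A(k)$ is generated by the class of a power of the prime above $p$, and $L(k)\subset\kt$.
\item[{\rm (II)}] $k$ is of type {\rm (II)}, and {\rm (a)} and {\rm (b)} hold.
\item[{\rm (III)}] $k$ is of type {\rm (III)}, {\rm (a)} and {\rm (b)} hold, and $B^{w_1}(k)=k$.
When $g=2$ and both primes are split, either of them may be taken as $w_1$.
\item[{\rm (IV)}] $k$ is of type {\rm (IV)}, Leopoldt's conjecture holds for $k$ and $p$, {\rm (b)} holds, and $[R(k'):k']=p^{g+1}$.
\item[{\rm (V)}] $k$ is of type {\rm (V)}, {\rm (a)} and {\rm (b)} hold, and the three fields $B^w(k)$ are jointly linearly disjoint over $k$.
\end{itemize}
\end{thm}

\begin{rem}
If $p$ splits completely in $k$, then (a) says that $k^+$ is $p$-rational, and $B^w(k)$ is the field $M_p^T(k)$ of \cite{Ok}, with $T$ the set of primes above $w$.
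Cases (II), (III) and (V) then correspond to Okano's degrees $2$, $4$ and $6$.
Our conditions do not depend on a numbering of the primes.
They ask for Okano's condition (iii) for some numbering in degree $4$, and for every numbering in degree $6$.
The numbering is immaterial if $k/\Q$ is Galois.
Our proof does not use the theorems of \cite{Ok}.

A proof of Leopoldt's conjecture has recently been announced by OpenAI (see the footnote in \cite[\S2]{An}).
Nothing here depends on it.
Granting it, one may delete the conjecture from (IV).
\end{rem}

The next theorem provides fields of types (II), (III) and (IV).

\begin{thm}\label{exist}
{\rm (1)} Let $p=3$.
Let $F$ be a totally real field which has either one prime $w_1$ above $3$, or two primes $w_1,w_2$ above $3$ with $F_{w_2}=\Q_3$.
Suppose that $B(F)=F_{\rm cyc}$ and that no prime above $3$ splits in $F_{\rm cyc}/F$.
Order by discriminant the CM-fields $k$ with $k^+=F$ in which $w_1$ splits and, in the second case, $k\otimes_F F_{w_2}$ is a prescribed quadratic \'etale algebra.
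Then those with $X(\kt)=0$ have lower density at least $1/2$ in the first case, and at least $1/6$ in the second.

{\rm (2)} For $p=2$, there are infinitely many sextic CM-fields of type {\rm (IV)} with $X(\kt)=0$.
\end{thm}

\begin{rem}
The two hypotheses on $F_{\rm cyc}$ in (1) are necessary, by Theorem \ref{main}.
In Example \ref{egF} we obtain fields with $X(\kt)=0$ of type (II) in every degree $2\cdot3^n$, and of type (III) with three and with four primes above $p$.
Type (I) is realized by $\Q(\sqrt{-3})$ with $p=3$, and type (V) by the abelian fields in \cite[\S5.2]{Ok}.
Hence no type, and none of the numbers $1,2,3,4,6$, can be removed from Theorem \ref{types}.
\end{rem}

\subsection{Organization of the paper}

In \S\ref{prelim} we use central class field theory to pass to alternating forms on $\Gal(\kt/k)$, prove Theorem \ref{types}, and study condition (b).
Theorem \ref{main} is proved in \S\ref{rigid} and \S\ref{caseIV}.
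In \S\ref{examples} we prove Theorem \ref{exist}.
There we also show that $k=\Q(\zeta_{16})$, $p=17$ gives a negative answer to Question (1) of \cite{Ok}.

\section{Preliminaries and the proof of Theorem \ref{types}}\label{prelim}

\subsection{Notation}

Let $k$ be a CM-field of degree $2g$, and let $J$ be the complex conjugation.
Superscripts $\pm$ denote eigenspaces of $J$, whose elements we call even and odd.
Unless stated otherwise, $v$ and $w$ denote primes above $p$ of $k$ and $k^+$, respectively.

Put $G=\Gal(\kt/k)$, written additively, and let $D_v\subset G$ be the decomposition group of $v$.
Put $E=\mathcal O_k^\times\otimes\Zp$.
It has rank $g-1$, and $J$ acts trivially on $E\otimes\Qp$.
For odd $p$, the group $E^+$ is torsion-free and $E^-$ is finite cyclic.
Set
\[
H=\Hom(G,\Fp)\ \subset\ \Hh=\Hom(\Gal(M_p(k)/k),\Fp).
\]
For $\chi\in\Hh$, let $\chi_v\in\Hom(k_v^\times,\Fp)$ be its local component.

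\subsection{Results from central class field theory}

Let $F$ be a finite extension of $k$ inside $\kt$.
The genus field $\cG_F$ is the largest unramified pro-$p$ extension of $\kt$ that is abelian over $F$.
For a prime $v\mid p$ of $F$, put
\[
U_v^0=\Ker\bigl(U_v\to\Gal(\kt/F)\bigr).
\]
The image of $U_v^0$ is the inertia group of $M_p(F)/\kt$ at $v$.
Hence $\cG_F$ is the subfield of $M_p(F)$ fixed by all the $U_v^0$.
Taking $F=k$, we define
\[
E^0=\{\varepsilon\in E:\ \varepsilon\in U_v^0\text{ for all }v\mid p\},
\qquad
\cK={\textstyle\bigwedge^2}G\Big/\sum_{v\mid p}{\textstyle\bigwedge^2}D_v .
\]
The group $\cK$ is Scholz's number knot.
The following sequence is classical, and it also underlies \cite{Fu,Ja,Ok}.

\begin{prop}\label{central}
There is an exact sequence, compatible with $J$,
\[
E^0\longrightarrow\cK\longrightarrow X(\kt)_G\longrightarrow\Gal(\cG_k/\kt)\longrightarrow0 .
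\]
\end{prop}

\begin{proof}
Let $K/k$ be a finite abelian $p$-extension unramified outside $p$, with group $\Delta$, decomposition groups $\Delta_v$ and $p$-genus field $K^{\rm gen}$.
Let $E_{K/k}\subset E$ be the subgroup of elements whose local norm residue symbols in $\Delta$ are all trivial.
Central class field theory gives a natural exact sequence
\[
E_{K/k}\to{\textstyle\bigwedge^2}\Delta\Big/\sum_{v\mid p}{\rm Im}\,{\textstyle\bigwedge^2}\Delta_v\to A(K)_\Delta\to\Gal(K^{\rm gen}/K)\to0;
\]
see \cite{Fr} or \cite[Appendice]{Ja}.
All terms are compact, so the projective limit over $K\subset\kt$ is exact.
\end{proof}

Put $\cN=\Hom(\cK,\Fp)\subset\bigwedge^2H$.
This is the space of alternating $\Fp$-valued forms on $G$ that vanish on every $D_v\times D_v$.
A form $\chi\wedge\psi$ lies in $\cN$ exactly when $\chi_v$ and $\psi_v$ are linearly dependent for every $v$.

\begin{cor}\label{crit}
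{\rm (i)} If $\cG_k=\kt$ and $\cN=0$, then $X(\kt)=0$.

{\rm (ii)} If $X(\kt)=0$, then $\cN$ embeds in $\Hom(E^0,\Fp)$, compatibly with $J$.
For odd $p$ it follows that $\dim\cN^-\le1$.

{\rm (iii)} If $X(\kt)\ne0$, then $\kt$ has an unramified extension $K$ of degree $p$ which is Galois over $k$, and even over $k^+$ if $p=2$.
The commutator pairing $G\times G\to\Gal(K/\kt)\simeq\Fp$ belongs to $\cN$.
\end{cor}

\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{central} and Nakayama's lemma.
In (iii), apply Nakayama's lemma to the action of the pro-$p$ group $G$, or of $\Gal(\kt/k^+)$ if $p=2$.
This gives $K$, with $\Gal(K/\kt)$ central.
Locally at $v$, the field $K$ lies in the compositum of $\kt$ and an unramified extension of $k_v$.
So its decomposition groups over $k$ are abelian.
\end{proof}

\subsection{Narrowing down the decomposition types}\label{narrow}

Here $p$ is arbitrary.
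By class field theory, $V=G\otimes\Qp$ is the quotient of $\bigoplus_vU_v\otimes\Qp$ by the image of $E\otimes\Qp$.
Therefore
\[
V^-=\bigoplus_wW_w,\qquad W_w=\Bigl(\bigoplus_{v\mid w}U_v\otimes\Qp\Bigr)^-,\qquad\dim W_w=n_w .
\]
Put $e=\dim V^+\ge1$.
Leopoldt's conjecture says that $e=1$.
Let $\mathbb I_v\subset\mathbb D_v\subset V$ be the spans of the inertia and decomposition groups of $v\mid w$.
Since $v$ is infinitely ramified in $\kcyc$, the projection of $\mathbb I_v$ to $V^+$ is nonzero.

If $w$ is non-split, then $\mathbb I_v$ and $\mathbb D_v$ are $J$-stable, and both have odd part $W_w$.
Thus $\dim\mathbb I_v\ge n_w+1$, while $U_v$ has rank $2n_w$.
If $w$ is split, fix one $v\mid w$.
The projection to $V^-$ maps $U_v\otimes\Qp$ isomorphically onto $W_w$.
Hence
\[
\mathbb I_v=\{x+t_w(x):x\in W_w\},\qquad\mathbb D_v=\mathbb I_v+\Qp f_w
\]
for some nonzero linear map $t_w\colon W_w\to V^+$ and some $f_w\in V$.
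In particular,
\begin{equation}\label{U0}
\rank U_v^0=0\ \text{ if $w$ is split},\qquad\rank U_v^0\le n_w-1\ \text{ if $w$ is non-split}.
\end{equation}

The space $\Hom(\cK,\Qp)$ consists of the alternating forms on $V$ that vanish on every $\mathbb D_v$.
For an even or odd form, it suffices to check one $v$ above each $w$.

\begin{lem}\label{oddforms}
If some $w$ is split and $e\ge2$, then $\Hom(\cK,\Qp)^-\ne0$.
\end{lem}

\begin{proof}
For each split $w$, put $T_w=t_w(W_w)$ and $a_w=\dim T_w$, so that $1\le a_w\le e$.
Choose a bilinear form $b_w$ on $T_w\times V^+$ that is symmetric on $T_w\times T_w$.
Such forms make up a space of dimension $a_w(e-a_w)+a_w(a_w+1)/2$.
For $x=(x_w)\in V^-$, $y\in V^+$ and $z,z'\in V$, set
\[
b(x,y)=\sum_{w\ {\rm split}}b_w(t_wx_w,y),\qquad
\beta(z,z')=b(z^-,z'^+)-b(z'^-,z^+).
\]
The form $\beta$ is alternating and odd, and it determines the $b_w$.
It vanishes on $\mathbb D_v$ for non-split $w$, because $b(W_w,V^+)=0$.
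It vanishes on $\mathbb I_v$ for split $w$, by the symmetry of $b_w$.
For split $w$, the remaining requirement is
\[
b_w(y,f_w^+)=b(f_w^-,y)\quad\text{for all }y\in T_w ,
\]
which amounts to $a_w$ linear conditions.
So the solutions form a space of dimension at least $\sum_{w\ \rm split}a_w(2e-a_w-1)/2>0$.
\end{proof}

Put $\epsilon_w=1$ if $w$ is split, and $\epsilon_w=0$ otherwise.

\begin{lem}\label{evenforms}
Let $r=\dim\Hom(\cK,\Qp)^+$. Then
\begin{equation}\label{r1}
r\ge\sum_{\{w,w'\}}n_wn_{w'}-\sum_w\epsilon_wn_w ,
\end{equation}
where the first sum is over unordered pairs of distinct primes.
If $k^+$ has exactly two primes $w,w'$ above $p$, then
\begin{equation}\label{r2}
r\ge(n_w-\epsilon_{w'})(n_{w'}-\epsilon_w).
\end{equation}
\end{lem}

\begin{proof}
The alternating forms $\beta$ on $V^-$ that vanish on each $W_w$ make up the dual of $\bigoplus_{\{w,w'\}}W_w\otimes W_{w'}$.
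The pullback of $\beta$ to $V$ is even.
It vanishes on every $\mathbb D_v$ provided that $\beta(W_w,f_w^-)=0$ for each split $w$.
This gives \eqref{r1}.
If there are two primes, the condition at $w$ says that $\beta\colon W_w\times W_{w'}\to\Qp$ factors through the quotient of $W_{w'}$ by the $w'$-component of $f_w^-$.
The same holds with $w$ and $w'$ exchanged, and \eqref{r2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
By Proposition \ref{central}, the map $E^0\otimes\Qp\to\cK\otimes\Qp$ is onto.
Hence
\[
\Hom(\cK,\Qp)^-=0,\qquad r\le\rank E^0 .
\]
Let $s$ be the number of primes of $k^+$ above $p$.

Suppose that no prime is split and that $s\ge2$.
Choose $w$ of least degree.
By \eqref{r1},
\[
g-1\ge\rank E^0\ge n_w(g-n_w)\ge g-1 .
\]
Thus $n_w=1$, and $E^0$ has finite index in $E$.
But a unit of $k^+$ of infinite order has infinite order in $k^+_w=\Qp$.
Its norm residue symbol at $v\mid w$ in $\Gal(\kcyc/k)$ then has infinite order, which is a contradiction.
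So $k$ is of type (I) if no prime is split.

Suppose now that some prime is split.
By Lemma \ref{oddforms} we have $e=1$, which is Leopoldt's conjecture.
Hence $E^0\to\prod_vU_v^0$ has finite kernel, and \eqref{U0} gives
\begin{equation}\label{r3}
r\le\rank E^0\le\sum_{w\ \text{non-split}}(n_w-1).
\end{equation}
Let $s'$ be the number of non-split primes.
Since $g-n_w\ge s-1$, the inequalities \eqref{r1} and \eqref{r3} yield
\[
\frac{g(s-1)}2\le\frac12\sum_wn_w(g-n_w)=\sum_{\{w,w'\}}n_wn_{w'}\le g-s' .
\]
Therefore $s\le3$.
If $s=3$, then $s'=0$ and $g-n_w=2$ for all $w$, so the type is (V).
If $s=1$, the type is (II).
Let $s=2$, with primes $w,w'$, where $w$ is split.
If $w'$ is split, then \eqref{r2} and \eqref{r3} give $(n_w-1)(n_{w'}-1)=0$, so the type is (III).
Otherwise they give $n_w(n_{w'}-1)\le n_{w'}-1$.
Then either $n_{w'}=1$, which is type (III), or $n_{w'}\ge2$ and $n_w=1$, which is type (IV).
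\end{proof}

\subsection{The cyclotomic $\Zp$-extension}

From here to the end of \S\ref{caseIV}, $p$ is odd.
Let $\kappa\in H^+$ be a character that cuts out the first layer $k_1$ of $\kcyc/k$.
We have $\dim H^-=g$, and $H^+=\Fp\kappa$ if Leopoldt's conjecture holds.
For $\chi\in H$, put
\[
S(\chi)=\{\psi\in\Hh:\ \psi_v\in\Fp\chi_v\text{ for all }v\mid p\}.
\]
The space $S(\kappa)$ is $J$-stable.

\begin{lem}\label{split}
Let $k_\infty/k$ be a $\Zp$-extension whose first layer is cut out by $\chi$.
Suppose that no prime above $p$ splits in it, that is, $\chi_v\ne0$ for all $v$.
Then $X'(k_\infty)=0$ if and only if $S(\chi)=\Fp\chi$.
\end{lem}

\begin{proof}
By Nakayama's lemma, $X'(k_\infty)\ne0$ if and only if $M_p(k)$ contains an extension of $k_\infty$ of degree $p$ in which all primes above $p$ split.
Since $\Gal(k_\infty/k)$ is free, every extension of $k_\infty$ of degree $p$ in $M_p(k)$ is cut out by some $\psi\in\Hh\setminus\Fp\chi$.
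The primes above $v$ split in it exactly when $\psi_v$ factors through the decomposition group of $k_\infty/k$ at $v$.
This means that $\psi_v\in\Fp\chi_v$.
\end{proof}

Part (i) below adapts the argument with ambiguous ideals in \cite[\S2.3]{Ok}.

\begin{lem}\label{nec}
Suppose that $X(\kt)=0$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm (i)}] $S(\kappa)^-=0$.
\item[{\rm (ii)}] If $\psi\in H^+$ is nonzero, then $\psi_v\ne0$ for all $v\mid p$.
\item[{\rm (iii)}] If $k$ is not of type {\rm (I)}, then {\rm (b)} holds.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\psi\in S(\kappa)^-$.
Its restriction $\psi_1$ to the CM-field $k_1$ is an odd character of the class group of $k_1$ that kills every prime above $p$.
Let $\sigma$ generate $\Gal(k_1/k)$.
The field $L(k_1)\subset\kt$ is abelian over $k$, so $\sigma$ acts trivially on $A(k_1)$.

Take an ideal $\mathfrak a$ with class in $A(k_1)$, and write $\mathfrak a^{\sigma-1}=(\alpha)$.
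Since $N_{k_1/k}\alpha$ is a unit, $N_{k_1/k}\alpha^{1-J}$ is a root of unity.
Every root of unity in $k$ is the norm of one in $k_1$.
By Hilbert's Theorem 90, the class of $\mathfrak a^{1-J}$ therefore contains a $\sigma$-invariant ideal.
Such an ideal is a product of powers of primes above $p$ and of an ideal $\mathfrak c$ of $k$ prime to $p$.
As $\psi_1(\mathfrak c\mathcal O_{k_1})=\psi(\mathfrak c^p)=0$, we get $2\psi_1(\mathfrak a)=\psi_1(\mathfrak a^{1-J})=0$.
So $\psi_1=0$, that is, $\psi\in\Fp\kappa$.
Since $\psi$ is odd, $\psi=0$.

(ii) Suppose that $\psi_v=0$, where $v\mid w$.
We may assume that $\psi=\kappa$.
Indeed, outside type (I) this follows from Theorem \ref{types}.
In type (I) we have $\psi\wedge H^-\subset\cN^-$, so Corollary \ref{crit}(ii) gives $g=1$ and $H^+=\Fp\kappa$.

Now $\kappa_v=0$ implies that $k_v$ contains the first layer of the cyclotomic $\Zp$-extension of $\Qp$.
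Hence $g\ge n_w\ge p\ge3$.
By Theorem \ref{types}, $k^+$ has at most one other prime $w'$ above $p$.
If $w'$ exists, then $n_{w'}=1$ and $e=1$, so the decomposition groups above $w'$ have rank at most $2$.
The forms in the $g$-dimensional space $\kappa\wedge H^-$ vanish above $w$, and vanishing above $w'$ is at most one linear condition on them.
Thus $\dim\cN^-\ge g-1\ge2$, contrary to Corollary \ref{crit}(ii).

(iii) Each element of $S(\kappa)$ becomes unramified over $\kcyc$, so it lies in $H$.
Hence $S(\kappa)^+=H^+=\Fp\kappa$.
Now apply (i), (ii) and Lemma \ref{split}.
\end{proof}

\begin{lem}\label{suff}
If {\rm (a)} and {\rm (b)} hold, then Leopoldt's conjecture holds for $k$ and $p$, $B(k)=\kt$, and $\cN^-=0$.
\end{lem}

\begin{proof}
By (a), $\Gal(B(k)/k)^+\simeq\Gal(B(k^+)/k^+)\simeq\Zp$.
Choose one $v$ above each $w$.
By (b) we have $S(\kappa)^-=0$, so the odd $\Fp$-valued characters of $\Gal(B(k)/k)$ inject into
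\[
\bigoplus_{w\ \rm split}\Hom(k_v^\times/\mu_v,\Fp)/\Fp\kappa_v\ \oplus\bigoplus_{w\ \text{non-split}}\Hom(k_v^\times/\mu_v,\Fp)^- .
\]
Each summand has dimension $n_w$.
Thus $\Gal(B(k)/k)$ is generated by $g+1$ elements.
It surjects onto $G$, whose rank is at least $g+1$.
This proves the first two claims.
Finally, $(\bigwedge^2H)^-=\kappa\wedge H^-$ and all $\kappa_v$ are nonzero, so $\cN^-=\kappa\wedge S(\kappa)^-=0$.
\end{proof}

\section{The cases (I), (II), (III) and (V)}\label{rigid}

By Theorem \ref{types}, it is enough to prove Theorem \ref{main} for each type separately.

\subsection{Proof in the case (I)}

Let $v$ be the prime above $p$.
The condition on $A(k)$ says that no nonzero $\psi\in\Hh$ has $\psi_v=0$.

Suppose that $X(\kt)=0$.
Then $L(k)\subset\kt$.
The characters $\psi\in\Hh$ with $\psi_v=0$ are unramified, so they form a $J$-stable subspace of $H$.
Its odd and even parts vanish by Lemma \ref{nec}(i) and (ii).

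Conversely, the condition on $A(k)$ gives $D_v=G$, and hence $\cN=0$.
The extension $M_p(k)/L(k)$ is totally ramified above $v$, so $L(k)\subset\kt$ gives $\cG_k=\kt$.
Thus $X(\kt)=0$ by Corollary \ref{crit}(i). \qed

\subsection{Proof in the cases (II), (III) and (V)}

\begin{prop}\label{reduce}
Let $k$ be of type {\rm (II)}, {\rm (III)} or {\rm (V)}.
Then $X(\kt)=0$ if and only if {\rm (a)} and {\rm (b)} hold and $\cN^+=0$.
\end{prop}

\begin{proof}
In these types, \eqref{U0} shows that $U_v^0=\mu_v$ for all $v$.
So $\cG_k=B(k)$, and sufficiency follows from Lemma \ref{suff} and Corollary \ref{crit}(i).
Suppose that $X(\kt)=0$.
Then $B(k)=\kt$, and Leopoldt's conjecture holds by Theorem \ref{types}.
This gives (a), and Lemma \ref{nec} gives (b).
By \eqref{r3}, $E^0$ is finite, so its even part is trivial.
Corollary \ref{crit}(ii) now gives $\cN^+=0$.
\end{proof}

Assume (a) and (b), and put $Z_w=\{\psi\in H^-:\psi_v=0\text{ for }v\mid w\}$.
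Since $B(k)=\kt$, $H^+=\Fp\kappa$ and $\kappa_v\ne0$, we have
\[
Z_w=\Hom(\Gal(B^w(k)/k),\Fp),\qquad
\cN^+=\Ker\Bigl({\textstyle\bigwedge^2}H^-\to\bigoplus_w{\textstyle\bigwedge^2}(H^-/Z_w)\Bigr).
\]
The local dimensions in the proof of Lemma \ref{suff} give $\dim H^-/Z_w\le n_w+\epsilon_w$.
It remains to decide when $\cN^+=0$.

\emph{Type} (II).
Here $Z_w\subset S(\kappa)^-=0$, so $\cN^+=0$.

\emph{Type} (III).
If $Z_{w_1}=0$, then $\cN^+=0$.
Conversely, suppose that $\cN^+=0$ and that $Z_{w_1}$ contains some $\psi\ne0$.
The space $\psi\wedge H^-$ has dimension $g-1$, and it injects into $\bigwedge^2(H^-/Z_{w_2})$.
As $\dim H^-/Z_{w_2}\le1+\epsilon_{w_2}$, this forces $g=2$, $\epsilon_{w_2}=1$ and $Z_{w_2}=0$.
So the stated condition holds after exchanging $w_1$ and $w_2$.

\emph{Type} (V).
Here $\dim H^-=3$, and each $Z_w$ is nonzero.
If some $Z_w$ has dimension at least $2$, then $\cN^+\ne0$ by a dimension count.
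Otherwise, write $Z_w=\Fp\psi_w$.
A form $\beta\in\bigwedge^2H^-$ then lies in $\cN^+$ exactly when $\beta\wedge\psi_w=0$ in $\bigwedge^3H^-$ for all $w$.
In either case, $\cN^+=0$ if and only if the sum of the three $Z_w$ is direct.
By Nakayama's lemma, this means that $G\to\prod_w\Gal(B^w(k)/k)$ is onto, which is the stated linear disjointness. \qed

\section{The case (IV)}\label{caseIV}

In this type $\cK$ has rank at least $g-2>0$, by \eqref{r2}.
So Corollary \ref{crit}(i) never applies, and $X(\kt)$ can vanish only if units account for an infinite knot.
We avoid computing the map $E^0\to\cK$ by passing to $k'$.

The space $V/(V^+\oplus W_{w_1})$ has dimension $1$, and $W_{w_1}\subset\mathbb I_u\subset\mathbb D_u\subset V^+\oplus W_{w_1}$.
This proves the assertion that we used to define $k'$.
Let $\psi\in H^-$ cut out $k'$, so that $\psi_u=0$.

By Theorem \ref{types} and Lemma \ref{nec}, Leopoldt's conjecture and (b) are necessary for $X(\kt)=0$.
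We now assume both.

The characters in $H$ that vanish at $u$ form a $J$-stable space, and they are all odd because $\kappa_u\ne0$.
Let $v\mid w_2$.
Since $S(\kappa)^-=0$, this space injects into $\Hom(k_v^\times,\Fp)/\Fp\kappa_v$, which has dimension $1$.
So the space is $\Fp\psi$, and
\begin{equation}\label{Gprime}
\Gal(\kt/k')=D_u+pG .
\end{equation}
Suppose that $X(\kt)\ne0$, and take $K$ as in Corollary \ref{crit}(iii).
Its commutator pairing vanishes on $D_u$, and hence on $\Gal(\kt/k')$ by \eqref{Gprime}.
Thus $K/k'$ is abelian, and $K\subset\cG_{k'}$.
It follows that
\[
X(\kt)=0\iff\cG_{k'}=\kt .
\]

We next check that $U^0_{v'}=C_{v'}$ for every prime $v'\mid p$ of $k'$.
If $v'\mid v\mid w_2$, the map $U_{v'}\to G$ is the norm to $U_v=1+p\Zp$ followed by an injection.
If $v'\mid u$, then $U^0_{v'}=U_u^0$.
The kernel of $U_u^-\to G^-$ is $\mu_u^-$.
The kernel of $U_u^+=U_{w_1}\to G^+\simeq\Gal(\kcyc/k)$ is the kernel of the norm to $\Qp$, and it contains $\mu_u^+$.
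So the equality holds in both cases.

Consequently, $R(k')$ is the largest subextension of $\cG_{k'}/k'$ of exponent $p$.
The surjection $\Gal(\cG_{k'}/k')\to\Gal(\kt/k')\simeq\Zp^{g+1}$ is bijective if and only if its source is generated by $g+1$ elements.
This is the condition $[R(k'):k']=p^{g+1}$, and the proof of Theorem \ref{main} is complete. \qed

\section{Examples}\label{examples}

\subsection{Examples of types (II) and (III)}

We prove Theorem \ref{exist}(1) by a first moment argument in the manner of Davenport and Heilbronn.
We need the counting theorem of Datskovsky and Wright \cite{DW}, in the following form due to Bhargava, Shankar and Wang \cite[Theorem 4]{BSW}.

Let $P$ be the set of places of $F$ dividing $3\infty$, and let $n\in\{2,3\}$.
For each place $\mathfrak l$, fix a set $\Sigma_{\mathfrak l}$ of \'etale $F_{\mathfrak l}$-algebras of degree $n$.
Suppose that, for almost all $\mathfrak l$, it contains all algebras of squarefree discriminant.
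Consider the extensions of $F$ of degree $n$ whose normal closure has the full symmetric group, whose completions lie in the $\Sigma_{\mathfrak l}$, and whose discriminant has prime-to-$3$ part of norm at most $x$.
Their number, with weights $1/\#\Aut$, is asymptotic to $c\,x\prod_{\mathfrak l}m_{\mathfrak l}$.
Here $c>0$ depends only on $F$, and
\[
m_{\mathfrak l}=\sum_{R\in\Sigma_{\mathfrak l}}\frac1{\#\Aut R}\quad(\mathfrak l\in P),\qquad
m_{\mathfrak l}=\Bigl(1-\frac1{N\mathfrak l}\Bigr)\sum_{R\in\Sigma_{\mathfrak l}}\frac{|{\rm Disc}\,R|_{\mathfrak l}}{\#\Aut R}\quad(\mathfrak l\notin P).
\]

Let $k$ run through the family in Theorem \ref{exist}(1), and let $\eta$ be the character of $k/F$.
For $w\mid3$, the group $H^1(F_w,\F_3(\eta))$ is the group of odd $\F_3$-valued characters of $(k\otimes_FF_w)^\times$.
It does not depend on $k$.
Fix a subgroup $\cL_w$ of it, and let $\Sel_\cL(k)$ be the group of $\psi\in\Hh^-$ whose localizations lie in the $\cL_w$.

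\begin{lem}\label{mean}
The mean value of $\#\Sel_\cL(k)-1$ is $\prod_{w\mid3}3^{-\epsilon_w}\#\cL_w$.
\end{lem}

\begin{proof}
The pairs $\pm\psi\ne0$ in $\Sel_\cL(k)$ correspond to the cubic extensions of $F$ with quadratic resolvent $k$ that satisfy the conditions at $3$ and are not totally ramified at any other prime.
Away from $3$, such an extension has the same discriminant as $k/F$.
We compare the cubic and quadratic masses.

At $\mathfrak l\nmid3$ they agree.
Indeed, a quadratic field extension $R$ corresponds to $F_{\mathfrak l}\times R$.
The algebra $F_{\mathfrak l}^2$ corresponds to $F_{\mathfrak l}^3$ and the unramified cubic field, and $\frac12=\frac16+\frac13$.

At $w\mid3$, the quadratic mass is $\frac12$.
The cubic mass is $\frac16$ times the number of allowed homomorphisms from the local Galois group to $\F_3\rtimes\{\pm1\}$.
These are the cocycles with values in $\F_3(\eta)$ whose class lies in $\cL_w$.
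Each class contains $3^{1-\epsilon_w}$ cocycles, so the ratio of the masses is $3^{-\epsilon_w}\#\cL_w$.

Finally, each cubic field gives two characters, and each quadratic field has weight $\frac12$.
These two factors cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(1)]
Condition (a) holds by hypothesis.
The elements of $S(\kappa)$ kill all $\mu_v$, so (a) gives $S(\kappa)^+=\F_3\kappa$.
By Lemma \ref{split}, (b) is therefore equivalent to the vanishing of $\Sel_1=S(\kappa)^-$.
This group is defined by $\cL_w=\F_3\kappa_v$ at split $w$, and by $\cL_w=0$ at non-split $w$.
By Lemma \ref{mean}, it has on average one nonzero element.
Nonzero elements come in pairs, so $\Sel_1\ne0$ with upper density at most $1/2$.
The first case now follows from Theorem \ref{main}(II).

In the second case, define $\Sel_2$ by taking $\cL_{w_1}=0$ and letting $\cL_{w_2}$ consist of all odd characters that kill the roots of unity.
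Then $\#\cL_{w_2}=3^{1+\epsilon_{w_2}}$.
If $\Sel_1=\Sel_2=0$, then (b) holds and $Z_{w_1}=0$, so $X(\kt)=0$ by Theorem \ref{main}(III).
By Lemma \ref{mean}, the mean numbers of nonzero elements of $\Sel_1$, $\Sel_2$ and $\Sel_1\cap\Sel_2$ are $1$, $1$ and $1/3$.
Hence $\Sel_1\cup\Sel_2$ has on average $5/3$ nonzero elements.
It is therefore nonzero with upper density at most $5/6$.
\end{proof}

\begin{eg}\label{egF}
The maximal pro-$3$ extension of $\Q$ unramified outside $3$ is $\Q_{\rm cyc}$.
So the first case of Theorem \ref{exist}(1) applies to every layer $F$ of $\Q_{\rm cyc}$.

For the second case, take $F=\Q(\theta)$ with $\theta^3-\theta^2-4\theta+3=0$.
Its discriminant is $257$, and Minkowski's bound shows that its class number is $1$.
The polynomial is congruent to $((x+1)^2+1)(x-3)$ modulo $9$.
So $(3)=w_1w_2$, with degrees $2$ and $1$.
The unit $\theta-1\equiv2\pmod{w_2^2}$ is not a cube at $w_2$.
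The unit $\theta-2$ is a cube at $w_2$.
It is not a cube at $w_1$, since it is congruent to $i(1+3i)$ modulo $w_1^2$, where $i^2=-1$.
Thus the units span a plane in the $3$-dimensional space $(U_{w_1}\times U_{w_2})\otimes\F_3$.
It follows that $\Gal(M_3(F)/F)$ is procyclic, so $B(F)=F_{\rm cyc}$.
Both primes are totally ramified in $F_{\rm cyc}$, and the theorem applies.
\end{eg}

\subsection{Examples of type (IV)}

We prove Theorem \ref{exist}(2).
Let $p=2$.
We identify square classes with $\F_2$-valued characters by Kummer theory.

\subsubsection{Setting and preparation}

Let $F=\Q(\theta)$ with $\theta^3-\theta^2-5\theta+4=0$.
The discriminant is $469$, and the real roots lie in $(-3,-2)$, $(0,1)$ and $(2,3)$.
Call the corresponding places $\infty_1,\infty_2,\infty_3$.
The polynomial is congruent to $(x^2+3x+7)(x-4)$ modulo $32$.
So $(2)=w_1w_2$, with degrees $2$ and $1$.
We have $w_2=(\theta-2)$ and $w_2^2=(\theta)$, and $1-\theta$ is a unit.
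Since $3$ is inert, Minkowski's bound shows that the class number is $1$.
The signs, and the square classes in $F_{w_2}=\Q_2$, are as follows.
\[
\begin{array}{c|ccc|c}
&\infty_1&\infty_2&\infty_3&w_2\\\hline
2&+&+&+&2\\
\theta&-&+&+&1\\
\theta-2&-&-&+&2\\
1-\theta&+&+&-&5
\end{array}
\]
Hence these four elements and $-1$ form a basis of $\mathcal O_F[1/2]^\times$ modulo squares.
The span $\cS$ of the four consists of the classes that lie in $\langle2,5\rangle$ at $w_2$.

At $w_1$ we have $\theta^2\equiv\theta+1\pmod4$.
So $\theta^3\equiv1+2\theta$ and $(1-\theta)^3\equiv1+2(1+\theta)\pmod4$, whereas the cube of a square unit is $1$ modulo $4$.
The element $\nu=\theta(1-\theta)(\theta-2)$ is congruent to $(1-\theta)^2$ modulo $4$.
Hilbert reciprocity gives $(\nu,2)_{w_1}=(10,2)_{w_2}=-1$.
Thus $\nu$ is the nontrivial unramified class at $w_1$.
Since $2$ is a uniformizer there, we conclude that
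\begin{equation}\label{inj}
\cS\to F_{w_1}^\times/F_{w_1}^{\times2}\ \text{ is injective.}
\end{equation}

By Dirichlet's theorem for ray classes, infinitely many odd primes $\mathfrak q$ of $F$ have a totally negative generator $d$ with
\[
d\equiv1-\theta\pmod{w_1^3},\qquad d\equiv1\pmod{w_2^3}.
\]
For each of them, $k=F(\sqrt d)$ is a CM-field of type (IV).
By reciprocity,
\[
(2,d)_{w_1}=(2,1-\theta)_{w_1}=(2,5)_{w_2}=-1,
\]
so $2$ is not a norm from $k$.
We show that $X(\kt)=0$.

Let $\Omega$ be the maximal unramified pro-$2$ extension of $\kt$.

\begin{lem}\label{two}
The abelianization of $\Gal(\Omega/k)$ is $G\simeq\Z_2^4$.
Moreover, $H=\cS$ and $G=G^+\oplus G^-$.
\end{lem}

\begin{proof}
The Galois extension $\Omega/F$ is unramified outside $2\mathfrak q\infty$.
Locally at $w_2$ it lies in the $\Z_2^2$-extension of $\Q_2$, whose quadratic subextensions correspond to $\langle2,5\rangle$.
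So the quadratic subextensions of $\Omega/F$ come from $\cS\cdot\langle d\rangle$.

Let $\alpha\in k^\times$ with $\sqrt\alpha\in\Omega$.
Then $N_{k/F}\alpha$ is a square in $\Omega$, is totally positive, and has even valuation at $\mathfrak q$.
By the table, its class is $1$ or $2$, and $2$ is not a norm.
Hilbert's Theorem 90 now gives $\alpha\in F^\times k^{\times2}$, so $\alpha$ comes from $\cS$.
Thus $\Gal(\Omega/k)$ has at most $4$ generators.
Its quotient $G$ has rank at least $4$, and the first two claims follow.
In particular, $J$ acts trivially on $G/2G$.
So $(1+J)/2$ preserves $G$, which gives the last claim.
\end{proof}

The image of $G^-$ in $G/2G$ is the kernel of the character $\kappa$ of $k(\sqrt2)/k$.
By \eqref{inj}, the only nonzero element of $H$ that vanishes at $u$ is the class $\psi$ of $1-\theta$.
So the image of $D_u$ in $G/2G$ is $\Ker\psi$, of dimension $3$.
Also $\mathbb D_u=V^+\oplus W_{w_1}$ has dimension $3$.
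Hence $D_u$ is a direct summand of $G$, and $D_u=G^+\oplus D_u^-$.

\subsubsection{Proof of Theorem \ref{exist}(2)}

Suppose that $X(\kt)\ne0$.
Take $K$, Galois over $F$, as in Corollary \ref{crit}(iii).
Its commutator pairing $\beta\in\cN$ is nonzero by Lemma \ref{two}.

Put $\Pi=\Gal(\kt/F)$.
The involutions of $\Pi$ form a coset of $G^-$.
Their conjugacy classes form an affine space $\mathbb A$ under $G^-/2G^-\simeq\F_2^3$.
For $a\in\mathbb A$, let $Q(a)\in\Gal(K/\kt)=\F_2$ be the square of a lift $\hat a$ of $a$ to $\Gal(K/F)$.
If $\hat y$ lifts $y\in G^-$, then $\hat a\hat y\hat a^{-1}$ differs from $\hat y^{-1}$ by $Q(a+y)+Q(a)$.
Since conjugation is a homomorphism, we obtain
\begin{equation}\label{polar}
Q(a+y+y')+Q(a+y)+Q(a+y')+Q(a)=\beta(y,y')\qquad(y,y'\in G^-).
\end{equation}
As $K/\kt$ is unramified, $Q$ vanishes at every involution that lies in an inertia group of $\Pi$.
This applies to the complex conjugations $c_1,c_2,c_3$ at $\infty_1,\infty_2,\infty_3$, and to the generator $\tau$ of an inertia group at $\mathfrak q$.

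Let $\Delta\subset\Pi$ be a decomposition group at $w_1$.
It contains $D_u=G^+\oplus D_u^-$ with index $2$, and it is not contained in $G$.
So it contains involutions, and their classes form a plane $\mathbb A_0$ with direction $\Ker\psi\cap\Ker\kappa$.
Let $\mathbb A_1$ be the parallel plane.
The character $d(1-\theta)$ of $\Pi$ vanishes on $\Delta$, and its values at $c_1,c_2,c_3,\tau$ are $1,1,0,1$.
Therefore $c_3\in\mathbb A_0$ and $c_1,c_2,\tau\in\mathbb A_1$.

Since $\beta$ vanishes on $D_u$, \eqref{polar} shows that $Q$ is an affine function on each of the two planes.
So it vanishes on a plane as soon as it vanishes at three of its points.
The points $c_1,c_2,\tau$ are distinct, because the characters $\theta$ and $\theta-2$ separate them.
Hence $Q=0$ on $\mathbb A_1$.

The quotient of $\Delta$ by its inertia group is procyclic, and $\nu$ is its character of order $2$.
By the table, $\nu(c_3)=1$.
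So this quotient is generated by the image of an involution, and the inertia group is the kernel of $\nu$ on $\Delta$.
Since $\nu\notin\langle\psi,\kappa\rangle$, there are two points of $\mathbb A_0$ at which $\nu=0$.
The function $Q$ vanishes at these two points and at $c_3$.
Hence $Q=0$ on $\mathbb A_0$ as well.

By \eqref{polar}, $\beta$ vanishes on $\Ker\kappa$.
It also vanishes on $\Ker\psi$, so $\beta=\psi\wedge\kappa$.
But above $w_2$, the characters $\psi$ and $\kappa$ are the independent classes $5$ and $2$.
Thus $\beta\notin\cN$, a contradiction. \qed

\subsection{An example of degree $8$}

Suppose that $p$ is odd and splits completely in $k$, and that Leopoldt's conjecture holds.
The first main theorem of \cite{Ok} deduces from $X(\kt)=0$ that $X'(k_\infty)=0$ for $k_\infty=\kcyc$, and for every anticyclotomic $k_\infty$ in which all primes above $p$ ramify and none splits.
Question (1) of \cite{Ok} asks whether the converse holds in degree greater than $6$.
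It does not.

\begin{prop}
Let $k=\Q(\zeta_{16})$ and $p=17$.
Then $X(\kt)\ne0$, but $X'(k_\infty)=0$ for every $\Zp$-extension $k_\infty/k$ in which no prime above $p$ splits.
\end{prop}

\begin{proof}
There are eight primes above $p$, so $X(\kt)\ne0$ by Theorem \ref{types}.
By Lemma \ref{split}, it suffices to show that $\Hh=H$ and that $\cN$ contains no nonzero form $\chi\wedge\psi$.

Let $\omega\in\Zp$ be the primitive $16$th root of unity with $\omega\equiv224\pmod{289}$.
For $a\in(\Z/16\Z)^\times$, let $v_a$ be the prime given by $\zeta_{16}\mapsto\omega^a$.
Define $\ell\colon\Qp^\times\to\Fp$ as $p^{-1}\log_p$ modulo $p$, with $\log_pp=0$.
We may take $\kappa_{v}=\ell$ for all $v$.
The field $k$ has class number $1$, and $1+\zeta_{16}+\zeta_{16}^4$ has norm $17$ and generates $v_1$.
Put $\lambda(a)=\ell(1+\omega^a+\omega^{4a})$.
Computing modulo $289$, and using $\sum_a\lambda(a)=0$ to find $\lambda(1)$, we get
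\[
\begin{array}{c|cccccccc}
a&1&5&9&13&-1&-5&-9&-13\\\hline
\ell(1-\omega^a)&2&6&7&4&2&6&7&4\\
\lambda(a)&-2&-1&5&7&13&7&0&5
\end{array}
\]
The sums $\sum_{r=0}^34^{jr}\ell(1-\omega^{5^r})$ for $j=1,2,3$ are $3,-1,4$, and none is zero.
So the cyclotomic units span a subspace of dimension $3$ in $\bigoplus_vU_v\otimes\Fp$.
Hence $\dim\Hh=5$, $\Hh=H$ and $H^+=\Fp\kappa$.

For $0\le j\le3$, let $\phi_j\colon(\Z/16\Z)^\times\to\Fp^\times$ be the odd character with $\phi_j(5)=4^j$.
Put $\Lambda_j=\sum_a\phi_j(a)\lambda(a)$.
The table gives $(\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_3)=(1,8,13,3)$.
Apply the reciprocity law to the conjugates of $1+\zeta_{16}+\zeta_{16}^4$.
It shows that $H^-$ has a basis $\chi_0,\dots,\chi_3$ with
\[
(\chi_j)_{v_a}=\phi_j(a)\,(\ell-\Lambda_j\ord_p).
\]
Since no $\Lambda_j$ is zero, $\cN^-=0$.
A form $\sum_{i<j}x_{ij}\chi_i\wedge\chi_j$ lies in $\cN$ if and only if $\sum_{i<j}x_{ij}(\Lambda_i-\Lambda_j)\phi_i\phi_j=0$.
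This means that
\[
x_{02}=x_{13}=0,\qquad x_{23}=-x_{01},\qquad x_{12}=3x_{03}.
\]
The Pfaffian $x_{01}x_{23}-x_{02}x_{13}+x_{03}x_{12}$ then equals $3x_{03}^2-x_{01}^2$.
As $3$ is not a square modulo $17$, every nonzero element of $\cN$ has rank $4$.
So none is of the form $\chi\wedge\psi$.
\end{proof}

\bigskip
\noindent{\bf Questions.}
(1) For $p=2$ we have determined the possible decomposition types, but we have not reduced the criterion of Proposition \ref{central} to conditions as simple as those of Theorem \ref{main}.
What are the corresponding conditions?

\smallskip\noindent
(2) Do types (III) and (IV) occur with $X(\kt)=0$ in every degree $2g\ge6$?
For type (III), Theorem \ref{exist}(1) reduces this to the existence of suitable totally real fields.
For type (IV), our examples all have $p=2$ and $g=3$, and we do not have one with $p$ odd.

\end{document}
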